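\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\I}{\mathcal I}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[An averaging principle for all times]{Separation of time scales, concatenation, and an averaging principle valid for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Markov process whose transition densities change by at most $\eta$ in total variation between times $\tau$ and $2\tau$ stays, at all later times, within $C\eta$ of a slow Markov chain on countably many wells. The constant $C$ is universal, the order of the error is optimal, and neither reversibility nor the existence of wells is assumed. As applications, we obtain averaging principles that hold for all large times for concatenations of arbitrarily many fast processes, and for small random perturbations of arbitrary vector fields on the torus.
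\end{abstract}

\maketitle

\section{Introduction}

\subsection{Markov chains as reduced descriptions of complex processes}

Many random systems stay for long periods in one of several regions of their state-space, quickly forget where in that region they started, and only rarely pass to another region. Examples are molecules in compartments separated by membranes of low permeability, proteins switching between conformations, and dynamical systems perturbed by weak noise. Such a system is customarily replaced by a Markov chain whose states are the regions, or \emph{wells}. Theorems that justify this step are called averaging principles, or theorems on metastability \cite{BdH,FW,KT}.

A.~Bobrowski \cite{Bob} proved a general theorem of this kind. He \emph{concatenates} finitely many dishonest Feller processes: when one of them leaves its state-space through a gate, the motion restarts with a distribution assigned to that gate. Suppose that the pieces are asymptotically splittable, which means, roughly, that they reach equilibrium long before they are left. Then the semigroups of the concatenations converge strongly to the semigroup of a Markov chain, uniformly on compact subsets of $(0,\infty)$. This extends earlier results on fast diffusions on graphs \cite{Bob12,BFN}.

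\subsection{Three questions}

A theorem of this type leaves three questions open.
\begin{itemize}
\item[(i)] Exactly which processes can be reduced to a Markov chain, if the wells are not given in advance?
\item[(ii)] Does the error grow with the number of wells?
\item[(iii)] For how long does the chain remain a good approximation?
\end{itemize}

There are partial answers to each. Wells were derived from a finite cluster of small eigenvalues by Davies \cite{Dav} and by Gaveau and Schulman \cite{GS}. For a given finite family of wells, Landim, Marcondes and Seo \cite{LMS} characterized convergence to a chain in terms of resolvents. The closest result on (i) and (ii) is due to Kitaev \cite{Kit}. He showed that an almost idempotent quantum channel in finite dimensions nearly factors through a $C^*$-algebra, with constants independent of the dimension; see Zippin \cite{Zip} for a related theorem on projections in $\ell_1^n$. These two results concern a single operator and do not describe the slow motion.

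Bounds that are uniform in time were obtained by Sarich, No\'e and Sch\"utte \cite{SNS} in $L^2$, for a given finite partition, and by Berglund \cite{Ber} for weak noise and finitely many metastable states. Burgarth et al.\ \cite{BFNPY} constructed effective generators that are accurate for all times in a fixed finite-dimensional quantum system. These need not generate a physical evolution.

\subsection{A universal averaging principle}

We answer the three questions together. Let $(P_t)_{t\ge0}$ be a Markov transition semigroup such that $P_\tau$ has a density with respect to some $\sigma$-finite measure. Suppose that
\begin{equation}\label{i:1}
\|P_t(x,\cdot)-P_\tau(x,\cdot)\|\le\eta\qquad\text{for all $x$ and all }t\in[\tau,2\tau],
\end{equation}
in the total variation norm. Theorem \ref{thm:main} says that there are countably many mutually singular probability measures $\mu_a$, a partition of unity $(h_a)$, and an intensity matrix $Q$ with $\tau\|Q\|\le C\eta$, such that
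\begin{equation}\label{i:2}
\Bigl\|P_t(x,\cdot)-\sum_{a,b}h_a(x)\,\e^{tQ}(a,b)\,\mu_b\Bigr\|\le C\eta
\qquad\text{for all $x$ and \emph{all} }t\ge\tau .
\end{equation}
Here $C$ is a universal constant. Conversely, \eqref{i:2} and the bound on $Q$ imply \eqref{i:1} with $3C\eta$ in place of $\eta$. So, for every process, the best error in \eqref{i:2} that a slow chain can achieve is comparable with the best constant in \eqref{i:1}. There is also a version for resolvents, in which the hypothesis is that $\lam R_\lam$ is almost idempotent for one value of $\lam$.

As far as we know, \eqref{i:2} is new even for finite state-spaces, and even if the wells are given. We work with the operator norm throughout. Our theorem therefore does not cover those cases of \cite[Section 9]{Bob} in which the pieces approach equilibrium only in the strong topology.

\subsection{The main idea}

We read the construction of \cite{Bob} backwards. Every process satisfying \eqref{i:1}, observed at suitable times, turns out to \emph{be} a concatenation. It is built from one short-lived dishonest process, with one gate and one restart measure for each well. This representation is exact, and $Q$ is read off from it as the matrix of exit probabilities divided by mean lifetimes.

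Exactness matters because a small relative error in the intensities becomes visible after a long time (Example \ref{ex:line}). With our $Q$, the clocks of the process and of the chain have no systematic difference. Heuristically, with $\tau$ as the unit of time, they differ at time $t$ by a random amount of order $\sqrt{\eta t}$. A chain with intensities of order $\eta$ or less can tell the time only to within $\sqrt{t/\eta}$. The ratio of these two quantities is $\eta$, whatever $t$ is. We turn this into a proof by means of a square function estimate.

\subsection{Structure of the paper}

Section \ref{s:pre} fixes notation. The wells are found in Section \ref{s:wells}, and the concatenation and the matrix $Q$ in Section \ref{s:conc}. Section \ref{s:comp} contains the estimate that is uniform in time. The main theorem is stated and proved in Section \ref{s:main}, and applied in Sections \ref{s:graphs} and \ref{s:small}. Two auxiliary facts are proved in the Appendix.

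\subsection{Two applications}

For concatenations of fast processes, and in particular for diffusions on finite or infinite graphs, we show that after an initial layer the error is of the order of the ratio of the two time scales. The bound is uniform in time and does not depend on how the pieces are connected (Theorem \ref{thm:graphs}).

We also show that separation of time scales is automatic if the state-space is covered by $n$ sets, each satisfying a Doeblin minorization. Such a process is close, at all large times, to a chain with at most $n$ states (Theorem \ref{thm:small}). It follows that a small random perturbation of \emph{any} Lipschitz vector field on the torus is exponentially close to a finite Markov chain on all exponential time scales at once (Corollary \ref{cor:fw}). The theory of Freidlin and Wentzell \cite[Chapter 6]{FW} assumes that the limit sets of the field fall into finitely many equivalence classes, and finds the logarithmic asymptotics of the transition rates. We need no assumption on the limit sets, but do not evaluate the rates.

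\section{Preliminaries on kernels and semigroups}\label{s:pre}

Let $S$ be a standard Borel space. Kernels act on bounded measurable functions from the left and on measures from the right. Functions carry the supremum norm and signed measures the total variation norm, so two probability measures are at distance at most $2$. For a signed kernel $K$ we put $\|K\|=\sup_x\|K(x,\cdot)\|$. A kernel is \emph{Markov} if its rows are probability measures. The absolutely continuous part of a kernel with respect to a $\sigma$-finite measure has a jointly measurable density \cite[Chapter 1]{Rev}.

The letter $C$ denotes universal constants, which may change from line to line. `Small' means smaller than a suitable universal constant.

A \emph{transition semigroup} is a family $(P_t)_{t\ge0}$ of Markov kernels on $S$, jointly measurable in $(t,x)$, with $P_0=I$ and $P_{t+s}=P_tP_s$. Dishonest processes are included by adjoining a coffin state. A \emph{time average on the scale $\tau>0$} is a kernel
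\begin{equation}\label{average}
U=\int_{[0,\infty)}P_t\,\omega(\mathrm dt),
\end{equation}
where $\omega$ is a probability measure with mean $\tau$ and second moment at most $2\tau^2$. The two cases of interest are $U=P_\tau$ and the normalized resolvent
\[
U_\tau\coloneqq\tau^{-1}R_{1/\tau}=\tau^{-1}\int_0^\infty\e^{-t/\tau}P_t\ud t .
\]
For the latter we have
\begin{equation}\label{res}
P_tU_\tau-U_\tau=\tau^{-1}\int_0^tP_s(U_\tau-I)\ud s,\qquad
\sigma U_\sigma(I-U_\tau)=\tau U_\tau(I-U_\sigma).
\end{equation}
The second identity is the Hilbert equation.

\begin{defn}
A \emph{system of wells} $(H,M)$ consists of a countable measurable partition $(S_a)_{a\in\I}$ of $S$, a Markov kernel $M$ from $\I$ to $S$ whose rows $\mu_a$ satisfy $\mu_a(S_a)=1$, and a Markov kernel $H$ from $S$ to $\I$. A \emph{reduction} $(H,Q,M)$ is a system of wells together with a bounded intensity matrix $Q$ on $\I$, that is, a matrix of finite norm with non-negative off-diagonal entries and zero row sums.
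\end{defn}

We need three elementary facts. The first is a relative of Chernoff's $\sqrt n$ lemma \cite{Che}.

\begin{lem}\label{lem:poisson}
If $K$ is a Markov kernel, $q>0$ and $L=q(K-I)$, then $\|L\e^{tL}\|\le\sqrt{q/t}$ and $\|L^2\e^{tL}\|\le2q/t$ for $t>0$.
\end{lem}

\begin{proof}
We have $L\e^{tL}=t^{-1}\E[(\xi-qt)K^\xi]$, where $\xi$ is Poisson with mean $qt$, and $\E|\xi-qt|\le\sqrt{qt}$. Also, $L^2\e^{tL}=(L\e^{tL/2})^2$.
\end{proof}

Secondly, for a Markov kernel $U$ with $\|U^2-U\|\le\frac18$, the binomial series defines the signed kernel
\begin{equation}\label{proj}
E(U)\coloneqq\tfrac12\bigl[I+(2U-I)\bigl(I+4(U^2-U)\bigr)^{-1/2}\bigr].
\end{equation}
It is idempotent because $(2U-I)^2=I+4(U^2-U)$, and it commutes with every kernel that commutes with $U$. The series also gives, for two such kernels $U$ and $\tilde U$,
\begin{equation}\label{proj2}
\|E(U)-U\|\le C\|U^2-U\|,\qquad\|E(U)-E(\tilde U)\|\le C\|U-\tilde U\|.
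\end{equation}
The third fact is proved in Section \ref{a:log}.

\begin{lem}\label{lem:slow}
Let $E$ be an idempotent signed kernel commuting with all $P_t$. If $\eps$ is small and $\|P_tE-E\|\le\eps$ for $t\le1$, then $P_tE=\e^{tB}E$ for all $t\ge0$. Here $B=BE=EB$ commutes with all $P_t$, and $\|B\|\le2\eps$.
\end{lem}

\section{Wells}\label{s:wells}

This section concerns a single Markov kernel $U$ on $S$. We use the following weak form of the existence of a density:
\begin{equation}\label{D}
\begin{gathered}
\text{there is a probability measure $\rho$ such that, for every $x$,}\\
\text{the $\rho$-singular part of $U(x,\cdot)$ has mass at most $\eta$.}
\end{gathered}
\end{equation}

\begin{thm}\label{thm:wells}
Let $\eta>0$. If $\|U^2-U\|\le\eta$ and \eqref{D} holds, there is a system of wells such that $\|U-HM\|\le C\eta$ and $\|MH-I\|\le C\eta$.
\end{thm}

For finite $S$ this is essentially the commutative case of Kitaev's theorem \cite{Kit}. Our proof is different and allows infinitely many wells. Its third step compares logarithms of densities along the chain, in the spirit of the entropy method of \cite{KV}.

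\begin{proof}
We may assume that $\eta$ is small, since otherwise one well will do. Replacing the singular part of each row by the same mass of $\rho$ changes $U$ by at most $2\eta$. So, at the cost of replacing $\eta$ by $7\eta$, we may assume that all rows $p_x\coloneqq U(x,\cdot)$ are absolutely continuous.

The finite measure $\pi=\sum_{k\ge0}2^{-k}\rho U^k$ satisfies $\pi U\le2\pi$. Write $p_x(\mathrm dy)=u(x,y)\pi(\mathrm dy)$ with $u$ finite and jointly measurable, and put $d(x,y)=\|p_x-p_y\|$. Let $(Y_k)_{k\ge0}$ be the Markov chain with kernel $U$.

\textbf{Step 1. Pure points.} Call $y$ \emph{pure} if $\int d(y,z)\,p_y(\mathrm dz)\le10^{-4}$. Let $y,y'$ be pure and $d=d(y,y')$. Integrating the triangle inequality with respect to $p_y\wedge p_{y'}$, which has mass $1-d/2$, gives $d(1-d/2)\le2\cdot10^{-4}$. Hence either $d\ge1$ or $d\le4\cdot10^{-4}$.

Choose a maximal family $(y_a)_{a\in\I}$ of pure points at mutual distances at least $1$. It is countable, because $L^1(\pi)$ is separable; we do not know yet that it is non-empty. The sets $O_a=\{z:d(z,y_a)\le0.01\}$ are disjoint and together contain all pure points. Put
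\[
f_a=U1_{O_a},\qquad S_a=\{f_a>0.9\},\qquad Z=S\setminus\bigcup_{a\in\I}S_a .
\]
The $S_a$ are disjoint, since $\sum_af_a\le1$. By Markov's inequality $f_a(y_a)\ge0.99$, so $f_a\ge0.98$ on $O_a$. Thus $O_a\subset S_a$, and $Z$ contains no pure point. Moreover,
\begin{equation}\label{diam}
d(y,y_a)\le\eta+\int d(z,y_a)\,p_y(\mathrm dz)\le\eta+0.01+0.2\le\tfrac12,\qquad y\in S_a .
\end{equation}

\textbf{Step 2. The sets $S_a$ are rarely left.} The map $F=(f_a)_{a\in\I}$ from $S$ to $\ell^2(\I)$ is the image under $U$ of a map with values in the unit ball. Hence $|F|\le1$, $|UF-F|\le\eta$, and
\[
\E_x|F(Y_1)-F(Y_2)|^2=\bigl(U|F|^2+U^2|F|^2-2U\langle F,UF\rangle\bigr)(x)\le3\eta .
\]
So the event $\mathcal A=\{|F(Y_1)-F(Y_2)|\ge0.04\}$ has probability at most $C\eta$. It occurs if $f_a(Y_1)>0.94$ and $Y_2\notin S_a$. If $0.9<f_a(Y_1)\le0.94$, then with conditional probability at least $0.9$ we have $Y_2\in O_a$, and again $\mathcal A$ occurs. Therefore
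\begin{equation}\label{leave}
\sum_{a\in\I}\pr_x(Y_1\in S_a,\ Y_2\notin S_a)\le C\eta,\qquad x\in S .
\end{equation}
In particular $\pr_x(Y_1\notin Z,Y_2\in Z)\le C\eta$. The laws of $Y_1$ and $Y_2$ differ by at most $\eta$, so
\begin{equation}\label{Zinv}
\E_x|1_Z(Y_1)-1_Z(Y_2)|\le C\eta,\qquad x\in S .
\end{equation}

\textbf{Step 3. The set $Z$ is negligible.} We claim that $p_x(Z)\le\frac12$ for all $x$. Assuming the contrary, we shall find a pure point in $Z$.

Put $\iota_{jk}=\log u(Y_j,Y_k)\in[-\infty,\infty)$. The variables $\iota_{k,k+1}$ are finite almost surely, and for every $x$,
\begin{equation}\label{expo}
\E_x\e^{\iota_{13}-\iota_{23}}\le1,\qquad\E_x\e^{\iota_{13}-\iota_{12}}\le2 .
\end{equation}
Indeed, given $Y_1,Y_2$, the first expectation is at most $\int u(Y_1,z)\pi(\mathrm dz)=1$. Given $Y_1$, the second is at most $\iint u(y,z)u(Y_1,z)\pi(\mathrm dy)\pi(\mathrm dz)$, and $\pi U\le2\pi$. Note also that the laws of $(Y_1,Y_3)$ and $(Y_2,Y_3)$ are within $\eta$ of the law of $(Y_1,Y_2)$.

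Let $\psi$ be a non-decreasing function with values in $[0,1]$ and Lipschitz constant $1/\sigma$. Let $\xi$ be either $\psi(\iota_{13})-\psi(\iota_{12})$ or $\psi(\iota_{13})-\psi(\iota_{23})$. Then $|\E_x\xi|\le2\eta$, while \eqref{expo} and $s^+\le\e^s$ give $\E_x\xi^+\le2/\sigma$. Since $|\xi|=2\xi^+-\xi$, we obtain
\begin{equation}\label{ramp}
\E_x|\psi(\iota_{12})-\psi(\iota_{23})|\le C(\eta+\sigma^{-1}),\qquad x\in S .
\end{equation}

Let $\gamma(\sigma)$ be the supremum of $\pr_x(Y_1\in Z,\ \iota_{12}\in J)$ over all $x\in S$ and all closed intervals $J$ of length $\sigma$. By our assumption, $\gamma(\sigma)>\frac12$ for large $\sigma$. We show that
\begin{equation}\label{descent}
\gamma(6\sigma)>\tfrac12\quad\Longrightarrow\quad\gamma(3\sigma)\ge1-C(\eta+\sigma^{-1}).
\end{equation}
If $\gamma(6\sigma)>\frac12$, there are $x$ and an interval $J$ of length $\sigma$ such that $\mathcal G=\{Y_1\in Z,\iota_{12}\in J\}$ has $\pr_x$-probability at least $\frac1{12}$. Let $\chi$ be the trapezoidal function that equals $1$ on $J$ and vanishes outside the concentric interval of length $3\sigma$. It is the difference of two functions $\psi$ as above. Put $V_k=1_Z(Y_k)\chi(\iota_{k,k+1})$. By \eqref{Zinv}, \eqref{ramp} and the Markov property,
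\[
\E_x|V_1-V_3|\le\E_x|V_1-V_2|+\E_x|V_2-V_3|\le C(\eta+\sigma^{-1}).
\]
As $V_1=1$ on $\mathcal G$, this gives $\E_x[V_3\mid\mathcal G]\ge1-C(\eta+\sigma^{-1})$. But $\mathcal G$ is determined by $Y_1,Y_2$, and $\E_x[V_3\mid Y_1,Y_2]=\E_{Y_2}V_1\le\gamma(3\sigma)$. This proves \eqref{descent}.

For $\sigma\ge\eta^{-1/2}$ the lower bound in \eqref{descent} exceeds $\frac12$. We may thus apply \eqref{descent} with $\sigma=2^k\eta^{-1/2}$, starting from a large $k$ and going down to $k=0$; the errors do not accumulate. We obtain a point $x$ and an interval $J$ of length $3\eta^{-1/2}$ with
\begin{equation}\label{window}
\pr_x(Y_1\in Z,\ \iota_{12}\in J)\ge1-C\sqrt\eta .
\end{equation}
The event $\mathcal H=\{\iota_{13}\in J,\ \iota_{23}\in J\}$ then has probability at least $1-C\sqrt\eta$ too.

Let $\Delta=\iota_{13}-\iota_{23}$, and let $T$ be the nearest point projection onto $J$. The variable $T(\iota_{13})-T(\iota_{23})$ has expectation at least $-6\sqrt\eta$, because the laws of $\iota_{13}$ and $\iota_{23}$ differ by at most $2\eta$. It equals $\Delta$ on $\mathcal H$ and never exceeds $\Delta^+\le\e^\Delta$. Hence $-\E_x[\Delta;\mathcal H]\le6\sqrt\eta+\E_x[\e^\Delta;\mathcal H^c]$, and \eqref{expo} yields
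\[
\E_x[\e^\Delta-1-\Delta;\mathcal H]\le\E_x\e^\Delta-\pr_x(\mathcal H)+6\sqrt\eta\le C\sqrt\eta .
\]
Now $((1-\e^s)^+)^2\le2(\e^s-1-s)$ for all real $s$, and
\[
d(Y_1,Y_2)=2\,\E_x[(1-\e^\Delta)^+\mid Y_1,Y_2].
\]
So $\E_xd(Y_1,Y_2)\le C\eta^{1/4}$, and $Y_1$ is pure with probability at least $1-C\eta^{1/4}$. By \eqref{window}, $Z$ contains a pure point. This contradiction proves the claim.

In particular $\I\neq\emptyset$. Moreover, by the claim and \eqref{Zinv},
\begin{equation}\label{Zsmall}
p_x(Z)\le2\,\pr_x(Y_1\in Z,\ Y_2\notin Z)\le C\eta,\qquad x\in S .
\end{equation}

\textbf{Step 4. Local equilibria.} Let $U^{(a)}$ be the Markov kernel on $S_a$ obtained from $U$ by sending all mass that leaves $S_a$ to $y_a$. By \eqref{diam}, its rows are at distance at most $1$ from each other. So it contracts measures of total mass zero by the factor $\frac12$. It has a unique invariant probability measure $\mu_a$, and $\|\nu-\nu(S_a)\mu_a\|\le2\|\nu U^{(a)}-\nu\|$ for every finite measure $\nu$ on $S_a$.

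Fix $x$, let $\nu_a$ be the restriction of $p_x$ to $S_a$, and let $\nu'_a=\pr_x(Y_1\in S_a,\ Y_2\in S_a\cap\cdot\,)$. By \eqref{leave}, $\sum_a\|\nu_aU^{(a)}-\nu_a'\|\le C\eta$. The measure $\sum_a\nu'_a$ is dominated by $p_xU$ and, by \eqref{leave} and \eqref{Zsmall}, has mass at least $1-C\eta$. As $\|p_xU-p_x\|\le\eta$, we get $\sum_a\|\nu'_a-\nu_a\|\le C\eta$. Altogether,
\begin{equation}\label{local}
\sum_{a\in\I}\|\nu_a-p_x(S_a)\mu_a\|\le C\eta .
\end{equation}
Take $x=y_a$, for which $p_x(S_a)\ge0.99$. Then \eqref{leave} and \eqref{local} show that $\mu_aU(S_a)\ge1-C\eta$.

Finally, add $Z$ to one of the sets $S_a$ and put $H(x,a)=p_x(S_a)$. Then $\|U-HM\|\le C\eta$ by \eqref{Zsmall} and \eqref{local}, and the stochastic matrix $MH$ has diagonal entries at least $1-C\eta$.
\end{proof}

\section{The hidden concatenation}\label{s:conc}

\subsection{Restart measures}

Closeness in total variation does not give a pointwise lower bound for $U$, but it does give one for $U^2$. The next lemma is a quantitative form of the classical construction of small sets, see \cite{Num}.

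\begin{lem}\label{lem:restart}
Let $U$ be a Markov kernel and $(H,M)$ a system of wells with $\|U-HM\|\le\delta$ and $\|MH-I\|\le\delta$, where $\delta\le\frac1{12}$. Then
\begin{equation}\label{split}
U^2=H_0M_0+N,
\end{equation}
where $M_0$ is a Markov kernel whose $a$th row is carried by $S_a$, $0\le H_0\le H$, $N\ge0$, and
\[
\|N\|=\|H-H_0\|\le6\delta,\qquad\|M-M_0\|\le8\delta .
\]
\end{lem}

\begin{proof}
Let $v(x,y)$ be the density of the absolutely continuous part of $U(x,\cdot)$ with respect to $\sum_a\mu_a$. Put $h_a=H(\cdot,a)$ and
\[
\alpha_a(x)=\int(h_a(x)-v(x,y))^+\mu_a(\mathrm dy),\qquad
\beta_a(z)=\int(1-v(y,z))^+\mu_a(\mathrm dy).
\]
Then $\sum_a\alpha_a\le\delta$ and $\int\beta_a\ud\mu_a\le\int(1-h_a+\alpha_a)\ud\mu_a\le2\delta$. On $S_a$, the measure $U^2(x,\mathrm dz)$ dominates $\mu_a(\mathrm dz)$ multiplied by
\begin{align*}
\int\bigl(v(x,y)\wedge h_a(x)\bigr)\bigl(v(y,z)\wedge1\bigr)\mu_a(\mathrm dy)
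&\ge\bigl(h_a(x)-\alpha_a(x)-h_a(x)\beta_a(z)\bigr)^+\\
&\ge\bigl(h_a(x)-2\alpha_a(x)\bigr)^+\bigl(1-2\beta_a(z)\bigr)^+ .
\end{align*}
The last step uses $(1-2r)(1-2s)\le1-r-s$ for $r,s\in[0,\frac12]$. The measure $(1-2\beta_a)^+\mu_a$ has mass $c_a\in[1-4\delta,1]$. Define
\[
M_0(a,\cdot)=c_a^{-1}(1-2\beta_a)^+\mu_a,\qquad H_0(\cdot,a)=c_a(h_a-2\alpha_a)^+ .
\]
Then $N\coloneqq U^2-H_0M_0\ge0$ and $N1=1-H_01\le1-(1-4\delta)(1-2\delta)\le6\delta$. Also, $\|M_0(a,\cdot)-\mu_a\|\le2(1-c_a)\le8\delta$.
\end{proof}

\subsection{Exit laws and the intensity matrix}\label{s:Q}

Suppose that \eqref{split} holds with $\|N\|\le\frac12$, and put
\[
L=U^2-I,\qquad G=\sum_{k\ge0}N^k,\qquad\Phi=GH_0 .
\]
Then $\|G\|\le2$, and $\Phi$ is Markov because $H_01=(I-N)1$.

The jump process generated by $L$ is a concatenation, with countably many gates, of the kind studied in \cite[Section 5]{Bob}. It follows the dishonest process generated by $N-I$, which leaves through gate $a$ with intensity $H_0(x,a)$, and it then restarts with distribution $M_0(a,\cdot)$. The functions $\phi^a=\Phi(\cdot,a)$ are excessive for $N-I$ and add up to $1$. The corresponding exit laws are $\phi^a-\lam(\lam+I-N)^{-1}\phi^a$.

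Let $K_k=M_0N^{k-1}H_0$ for $k\ge1$. Thus $K_k(a,b)$ is the probability that, after a restart from gate $a$, the next exit occurs at the $k$th jump and through gate $b$. Put
\[
K=\sum_{k\ge1}K_k=M_0\Phi,\qquad K'=\sum_{k\ge1}kK_k=M_0G\Phi,\qquad m=K'1 .
\]
The entries of $m$ are the mean lifetimes and lie in $[1,2]$. We identify $m$ with a diagonal matrix and define two intensity matrices:
\begin{equation}\label{Q}
Q=m^{-1}(K-I),\qquad Q'=K'-m .
\end{equation}
The first formula is the usual way of assigning a Markov chain to a semi-Markov process \cite{KT}. Since $LG=H_0M_0G-I$, we have the exact relations
\begin{equation}\label{exact}
L\Phi=H_0mQ,\qquad H_0m-\Phi=LG\Phi-H_0Q' .
\end{equation}

\section{Comparison for all times}\label{s:comp}

\subsection{Set-up}

In this section $U$ is a time average on the scale $\tau=\frac12$. Thus $U^2=\int P_t\,(\omega*\omega)(\mathrm dt)$, and $\omega*\omega$ has mean $1$ and second moment at most $\frac32$. We keep the assumptions and notation of Section \ref{s:Q}, and assume the following for a small $\eps>0$.
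\begin{itemize}
\item[(A)] $\sum_{k\ge1}k^2\sum_{b\neq a}K_k(a,b)\le\eps$ for all $a\in\I$.
\item[(B)] $E$ is an idempotent signed kernel commuting with all $P_t$, and $\|P_tE-E\|\le\eps$ for $t\le1$.
\item[(C)] $M$ is a Markov kernel from $\I$ to $S$ with $\|E-\Phi M\|\le\eps$ and $\|M\Phi-I\|\le\eps$.
\end{itemize}
Then $\|E\|\le2$, and $E$ commutes with $L$. By (A), $\|Q\|\le2\eps$, $\|Q'\|\le2\eps$, and $I+\eps^{-1}Q$ is a stochastic matrix. Lemma \ref{lem:poisson} gives
\begin{equation}\label{smooth}
\|Q\e^{tQ}\|\le\sqrt{\frac\eps t},\quad\|Q^2\e^{tQ}\|\le\frac{2\eps}t,\quad
\|L\e^{tL}\|\le\frac1{\sqrt t},\quad\|L^2\e^{tL}\|\le\frac2t .
\end{equation}

\subsection{A square function estimate}

For a bounded function $g$ on $\I$ let
\[
\Gamma(g)(a)=\sum_bK(a,b)\bigl(g(b)-g(a)\bigr)^2,\qquad
\nabla(g)(a)=\sum_bK'(a,b)\,|g(b)-g(a)| .
\]
Then $\Gamma(g)=m[Q(g^2)-2gQg]$, $|Q'g|\le\nabla(g)$ and $\nabla(fg)\le\|f\|\nabla(g)+\|g\|\nabla(f)$. By (A) and the Cauchy--Schwarz inequality, $\nabla(g)\le\sqrt{\eps\Gamma(g)}$.

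\begin{lem}\label{lem:square}
For all $t\ge0$ and all bounded $g$,
\[
\int_0^t\e^{sL}H_0\nabla(\e^{(t-s)Q}g)\ud s\le C\sqrt{\eps t}\,\|g\| .
\]
\end{lem}

\begin{proof}
Fix $T<\infty$. Let $\Sigma$ be the smallest constant such that
\[
\int_0^t\e^{sL}H_0\Gamma(\e^{(t-s)Q}g)\ud s\le\Sigma\|g\|^2
\]
for all $g$ and all $t\le T$; it is finite. The kernels $\e^{sL}H_0$ are non-negative and have norm at most $1$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_0^t\e^{sL}H_0\nabla(\e^{(t-s)Q}g)\ud s\le\sqrt{\eps t\Sigma}\,\|g\|,\qquad t\le T .
\end{equation}
It suffices to bound $\Sigma$ by a universal constant.

Let $\|g\|\le1$ and $0<t\le T$. Write $g_r=\e^{rQ}g$ and $w_r=g_r^2$. The derivative of $w_r$ is $\dot w_r=2g_rQg_r$, and $mQw_r=\Gamma(g_r)+m\dot w_r$. By \eqref{exact},
\[
\frac{\mathrm d}{\mathrm ds}\e^{sL}\Phi w_{t-s}
=\e^{sL}\bigl[H_0\Gamma(g_{t-s})+(LG\Phi-H_0Q')\dot w_{t-s}\bigr].
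\]
Integrating, and using $0\le w_r\le1$, we obtain
\begin{equation}\label{energy}
\begin{split}
\int_0^t\e^{sL}H_0\Gamma(g_{t-s})\ud s\le1&+\int_0^t\|L\e^{sL}G\Phi\dot w_{t-s}\|\ud s\\
&+\Bigl\|\int_0^t\e^{sL}H_0Q'\dot w_{t-s}\ud s\Bigr\| .
\end{split}
\end{equation}
By \eqref{smooth}, the first integral on the right is at most $4\sqrt\eps\int_0^t(s(t-s))^{-1/2}\ud s\le C\sqrt\eps$.

We split the second integral at $r=t/2$. For $s\le r$, the function $\dot w_{t-s}$ is twice the product of $\e^{(r-s)Q}g_r$ and $\e^{(r-s)Q}Qg_r$, and $\|Qg_r\|\le\sqrt{\eps/r}$. By the product inequality for $\nabla$ and \eqref{CS}, the integral over $[0,r]$ has norm at most $4\eps\sqrt\Sigma$. After integration by parts, the integral over $[r,t]$ equals
\[
L\e^{rL}\int_0^r\e^{sL}H_0Q'w_{r-s}\ud s+\e^{rL}H_0Q'w_r-\e^{tL}H_0Q'w_0 .
\]
Since $|Q'w_{r-s}|\le2\nabla(g_{r-s})$, its norm is at most $r^{-1/2}\cdot2\sqrt{\eps r\Sigma}+4\eps$. Thus \eqref{energy} gives $\Sigma\le C+C\sqrt\Sigma$, and so $\Sigma\le C$.
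\end{proof}

\subsection{From the concatenation to the chain}

\begin{lem}\label{lem:LQ}
For all $t>0$,
\[
\|L\e^{tL}E\|\le C\sqrt{\eps/t}\qquad\text{and}\qquad\|\e^{tL}E-\Phi\e^{tQ}M\|\le C\eps .
\]
\end{lem}

\begin{proof}
We add a corrector to $\Phi$, as in the perturbed test function method of Kurtz \cite{Kur}. Let
\[
\Psi=\Phi-G\Phi Q,\qquad\Theta=G\Phi Q-H_0Q' .
\]
Then $\|\Psi-\Phi\|\le4\eps$ and $\|\Theta\|\le6\eps$, and \eqref{exact} gives $L\Psi-\Psi Q=\Theta Q$. Hence
\begin{equation}\label{duh}
\e^{tL}\Psi-\Psi\e^{tQ}=\Xi(t)Q,\qquad\text{where }\ \Xi(t)=\int_0^t\e^{sL}\Theta\e^{(t-s)Q}\ud s .
\end{equation}
Applying \eqref{smooth} to the first term of $\Theta$ and Lemma \ref{lem:square} to the second, we get
\begin{equation}\label{Xi}
\|\Xi(t)\|\le C\sqrt{\eps t}.
\end{equation}
Put $D(t)=\Theta\e^{tQ}-\e^{tL}\Theta$, so that $\|D(t)\|\le12\eps$. Splitting the integral, and integrating by parts, we find
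\begin{equation}\label{ids}
\Xi(2t)=\Xi(t)\e^{tQ}+\e^{tL}\Xi(t),\qquad\Xi(t)Q=L\Xi(t)+D(t).
\end{equation}

By \eqref{duh},
\[
L\e^{2tL}\Psi=\e^{2tL}(\Psi+\Theta)Q=\Psi Q\e^{2tQ}+\Xi(2t)Q^2+\e^{2tL}\Theta Q .
\]
We insert \eqref{ids}, noting that $\Xi(t)Q^2=L^2\Xi(t)+LD(t)+D(t)Q$. The term $\e^{2tL}\Theta Q$ cancels, and
\[
L\e^{2tL}\Psi=\Psi Q\e^{2tQ}+\Xi(t)Q^2\e^{tQ}+L^2\e^{tL}\Xi(t)+L\e^{tL}D(t)+\e^{tL}\Theta Q\e^{tQ}.
\]
By \eqref{smooth} and \eqref{Xi}, each of the five terms has norm at most $C\sqrt{\eps/t}$. Next,
\[
L\e^{tL}E=EL\e^{tL}\Psi M+L\e^{tL}E\,(E-\Psi M),
\]
and $\|E-\Psi M\|\le5\eps\le\frac12$. This proves the first assertion.

From \eqref{duh} and \eqref{ids} we also get
\[
E\e^{2tL}\Psi-E\Psi\e^{2tQ}=E\,\Xi(t)Q\e^{tQ}+L\e^{tL}E\,\Xi(t)+E\e^{tL}D(t).
\]
By \eqref{smooth}, \eqref{Xi} and the first assertion, the right-hand side has norm at most $C\eps$. Multiply by $M$ on the right. The second assertion follows, because (C) gives $\|\Psi M-E\|\le C\eps$ and $\|E\Psi-\Phi\|\le C\eps$.
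\end{proof}

\subsection{From the process to the concatenation}

It remains to remove the random sampling of time that is built into $L$.

\begin{prop}\label{prop:all}
Under the assumptions of this section,
\[
\|P_tE-\Phi\e^{tQ}M\|\le C\eps,\qquad t\ge0 .
\]
\end{prop}

\begin{proof}
Let $B$ be as in Lemma \ref{lem:slow}. Since $\omega*\omega$ has mean $1$, Taylor's formula gives
\[
LE=B+B^2\Upsilon,\qquad\text{where }\ \Upsilon=\int\!\!\int_0^s(s-r)P_rE\ud r\,(\omega*\omega)(\mathrm ds),\quad\|\Upsilon\|\le2 .
\]
The kernels $P_t,E,L,B$ and $\Upsilon$ commute. As $B=LE(I+B\Upsilon)^{-1}$, Lemma \ref{lem:LQ} shows that $\|B\e^{tL}\|\le b_0/\sqrt t$, where $b_0$ is a universal multiple of $\sqrt\eps$.

The function $b(t)=\sup_{s\le t}\sqrt s\,\|BP_s\|$ is continuous, because $BP_s=B\e^{sB}$, and $b(0)=0$. By Duhamel's formula,
\begin{equation}\label{duh2}
\e^{tL}E-P_tE=\Upsilon\int_0^tB^2\e^{sL}P_{t-s}\ud s .
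\end{equation}
One of $s$ and $t-s$ is at least $t/2$. Dividing it into $k$ equal parts, we obtain
\begin{equation}\label{Bk}
\|B^k\e^{sL}P_{t-s}\|\le(2k/t)^{k/2}\max(b_0,b(t))^k,\qquad k=2,3 .
\end{equation}
Multiplying \eqref{duh2} by $B$ and using \eqref{Bk} with $k=3$ yields
\[
b(t)\le b_0+C\max(b_0,b(t))^3 .
\]
For small $\eps$ this excludes the value $b(t)=2b_0$. By continuity, $b(t)<2b_0$ for all $t$. Now \eqref{duh2} and \eqref{Bk} with $k=2$ give $\|\e^{tL}E-P_tE\|\le C\eps$. We conclude by Lemma \ref{lem:LQ} for $t>0$, and by (C) for $t=0$.
\end{proof}

\section{An averaging principle}\label{s:main}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $(P_t)_{t\ge0}$ be a transition semigroup on a standard Borel space, let $U$ be a time average on the scale $\tau$, and let $\eta>0$.
\begin{itemize}
\item[\textup{(a)}] Suppose that \eqref{D} holds and
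\begin{equation}\label{plateau}
\|P_tU-U\|\le\eta,\qquad0\le t\le\tau .
\end{equation}
Then there is a reduction $(H,Q,M)$ with $\|MH-I\|\le C\eta$, $\tau\|Q\|\le C\eta$ and
\begin{equation}\label{main}
\|P_tU-H\e^{tQ}M\|\le C\eta\qquad\text{for all }t\ge0 .
\end{equation}
\item[\textup{(b)}] Conversely, suppose that a reduction satisfies $\tau\|Q\|\le\delta$ and $\|P_tU-H\e^{tQ}M\|\le\delta$ for $0\le t\le\tau$. Then \eqref{D} and \eqref{plateau} hold with $\eta=3\delta$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We rescale time so that $\tau=\frac12$. We may assume that $\eta$ is small, since otherwise one well will do. By \eqref{plateau}, $\|P_tU-U\|\le(1+t/\tau)\eta$ for all $t$. Integration with respect to $\omega$ gives $\|U^2-U\|\le2\eta$.

Take $(H,M)$ from Theorem \ref{thm:wells}, then $H_0,M_0,N$ from Lemma \ref{lem:restart}, and $Q$ from \eqref{Q}. Let $E=E(U)$. We check (A)--(C) with $\eps=C\eta$.

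We have $\|K_1-I\|=\|M_0H_0-I\|\le C\eta$, and $\|K_k\|\le(C\eta)^{k-1}$ for $k\ge2$. This gives (A). Condition (B) follows from \eqref{plateau} and $\|E-U\|\le C\eta$. Condition (C) follows from the last inequality, Theorem \ref{thm:wells} and $\|\Phi-H\|\le C\eta$. Proposition \ref{prop:all} now gives \eqref{main}, since $E$ and $\Phi$ may be replaced by $U$ and $H$ at the cost of $C\eta$.

(b) For $t\le\tau$ we have $\|P_tU-U\|\le2\delta+\|\e^{tQ}-I\|\le3\delta$. For $\rho$ take a convex combination of the $\mu_a$ with positive weights, and use $\|U-HM\|\le\delta$.
\end{proof}

For $U=P_\tau$, condition \eqref{plateau} is \eqref{i:1}. Since $\|\e^{tQ}-\e^{(t-\tau)Q}\|\le\tau\|Q\|$, inequality \eqref{main} gives \eqref{i:2}, with $h_a=H(\cdot,a)$.

For the resolvent $U=U_\tau$, multiplying the first identity in \eqref{res} by $U_\tau$ shows that
\begin{equation}\label{resplateau}
\|P_tU_\tau-U_\tau\|\le3\|U_\tau^2-U_\tau\|,\qquad0\le t\le\tau .
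\end{equation}
So, given \eqref{D}, almost idempotence of a single normalized resolvent is necessary and sufficient for a reduction. This version allows fast periodic motion inside the wells.

Joint distributions and mixing behaviour are inherited from the chain as well. For a Markov kernel $K$ write $\operatorname{diam}K=\sup_{x,y}\|K(x,\cdot)-K(y,\cdot)\|$.

\begin{cor}
Let the assumptions of Theorem \ref{thm:main}\textup{(a)} hold with $U=P_\tau$.
\begin{itemize}
\item[\textup{(a)}] Let $t_0=0$ and $t_j-t_{j-1}\ge\tau$ for $j=1,\dots,k$. For the process started at $x$, the joint law of the wells occupied at $t_1,\dots,t_k$ is within $Ck\eta$ of the corresponding law for the chain with intensity matrix $Q$ and initial distribution $H(x,\cdot)$.
\item[\textup{(b)}] $|\operatorname{diam}P_t-\operatorname{diam}\e^{tQ}|\le C\eta$ for all $t\ge\tau$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Replace each $P_{t_j-t_{j-1}}$ by $H\e^{(t_j-t_{j-1})Q}M$; this changes the joint law by at most $Ck\eta$. The resulting process follows the chain, except that at each $t_j$ its state $b$ is recorded and then redrawn from $MH(b,\cdot)$. Each redrawing changes the state with probability at most $C\eta$.

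(b) Multiplication by a Markov kernel, on either side, does not increase $\operatorname{diam}$. Now use \eqref{i:2} and its consequence $\|MP_tH-\e^{tQ}\|\le C\eta$.
\end{proof}

\section{Fast processes on graphs}\label{s:graphs}

In the setting of \cite{Bob} the wells are given, and escape is unlikely from every point of a well. It is then enough that the process mixes moderately well within time $\tau$.

\begin{thm}\label{thm:graphs}
Let $(S_a)_{a\in\I}$ be a countable partition of $S$ into non-empty measurable sets, and let $\tau,\eps>0$. Suppose that for all $a$ and all $x,y\in S_a$,
\begin{equation}\label{blocks}
P_t(x,S_a)\ge1-\eps\quad(0\le t\le\tau),\qquad\|P_\tau(x,\cdot)-P_\tau(y,\cdot)\|\le\tfrac1{20}.
\end{equation}
Then there are probability measures $\mu_a$ on $S_a$ and an intensity matrix $Q$ with $\tau\|Q\|\le C\eps$, such that
\[
\Bigl\|P_t(x,\cdot)-\sum_b\e^{tQ}(a,b)\mu_b\Bigr\|\le C(\eps+2^{-t/\tau}),\qquad a\in\I,\ x\in S_a,\ t\ge0 .
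\]
\end{thm}

\begin{proof}
We may assume that $\tau=\frac12$ and that $\eps$ is small. Let $U=P_\tau$ and $H(x,a)=1_{S_a}(x)$. Let $\tilde U$ be obtained from $U$ by sending all mass that leaves $S_a$ to a fixed point of $S_a$, so that $\|U-\tilde U\|\le2\eps$. By \eqref{blocks}, $\tilde U$ has a unique invariant probability measure $\mu_a$ on each $S_a$. With $\Pi=HM$ we have
\[
MH=I,\qquad\tilde U\Pi=\Pi\tilde U=\Pi,\qquad\|\tilde U-\Pi\|\le\tfrac1{20}.
\]

Both $\|U^2-U\|$ and $\|\tilde U^2-\tilde U\|$ are less than $\frac18$. Evaluating \eqref{proj} separately on the range and on the kernel of $\Pi$ gives $E(\tilde U)=\Pi$. By \eqref{proj2}, $E=E(U)$ satisfies $\|E-\Pi\|\le C\eps$. Hence $\|U(I-E)\|\le\frac12$, and
\begin{equation}\label{layer}
\|P_t(I-E)\|\le C2^{-t/\tau},\qquad t\ge0 .
\end{equation}

Apply Lemma \ref{lem:restart} with $\delta=\frac1{12}$. For $x\in S_a$, the measure $N(x,\cdot)$ has mass at most $\frac12$, of which at most $2\eps$ lies outside $S_a$. Since $H_0\le H$,
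\[
\sum_{b\neq a}N^kH_0(x,b)\le2\eps k\,2^{1-k},\qquad x\in S_a,\ k\ge0 .
\]
This gives (A), with $C\eps$ in place of $\eps$, and $\|\Phi-H\|\le C\eps$. Condition (C) follows. So does (B), because $\|P_tH-H\|\le4\eps$ for $t\le1$. It remains to combine Proposition \ref{prop:all} with \eqref{layer}.
\end{proof}

Condition \eqref{blocks} can be checked on the pieces alone. Let $(P^a_t)_{t\ge0}$ be the semigroup of a dishonest process on $S_a$. Suppose that $P_\tau^a1\ge1-\eps$, where $\eps\le\frac1{80}$, and that the rows of $P_\tau^a$ are within $\frac1{40}$ of each other. Any concatenation of these processes satisfies $P_t(x,\cdot)\ge P_t^a(x,\cdot)$ for $x\in S_a$. It therefore satisfies \eqref{blocks}, whatever the gates and the restart measures are. The coffin state, if needed, is one more piece.

\begin{ex}
Consider the fast diffusions of \cite{Bob12} and \cite[Sections 7 and 9]{Bob} on a graph with finitely or countably many edges $[0,r_a]$. On the $a$th edge the generator is $\frac1{2\eps}f''$, with the elastic boundary conditions $f'(0)=\eps c_af(0)$ and $f'(r_a)=-\eps d_af(r_a)$. Suppose that $0<r_-\le r_a\le r_+$ and $0\le c_a,d_a\le c_+$.

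Choose $\tau_0$ so that reflected Brownian motion on any interval of length at most $r_+$ is within $\frac1{200}$ of equilibrium at time $\tau_0$. Its expected local time at the endpoints up to $\tau_0$ is bounded in terms of $\tau_0$ and $r_-$. So an edge is left before $\tau=\eps\tau_0$ with probability $O(\eps)$. For sufficiently small $\eps$, Theorem \ref{thm:graphs} gives intensity matrices $Q_\eps$, bounded uniformly in $\eps$, for which the error is
\[
O\bigl(\eps+2^{-t/(\eps\tau_0)}\bigr)\qquad\text{for all }t\ge0 .
\]
The implied constant depends only on $r_-,r_+$ and $c_+$.
\end{ex}

The next two examples show that the limit of the matrices $Q_\eps$ cannot be used in their place, and that the slow part of the generator need not be similar to an intensity matrix.

\begin{ex}\label{ex:line}
Let $S_a=\{(a,0),(a,1)\}$ for $a\in\mathbb Z$. The process jumps from $(a,0)$ to $(a,1)$ with intensity $\eps^{-1}$, and from $(a,1)$ to $(a+1,0)$ with intensity $1$. Theorem \ref{thm:graphs} applies with $\tau$ of order $\eps$. As $\eps\to0$, the first coordinate converges to the Poisson process of rate $1$. For fixed $\eps$, however, it grows like $t/(1+\eps)$, by the law of large numbers. So the distance between its law and the Poisson law with mean $t$ tends to $2$ as $t\to\infty$.
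\end{ex}

\begin{ex}
Take the same process with $a\in\mathbb Z/3\mathbb Z$. The eigenvalues of its generator solve $(1+z)(1+\eps z)=\zeta$, where $\zeta^3=1$. For $\zeta=\e^{2\pi\mathrm i/3}$, the slow eigenvalue is $z=(\zeta-1)(1-\eps\zeta)+O(\eps^2)$, and its argument is slightly less than $5\pi/6$. By the theorem of Dmitriev and Dynkin \cite{DD}, the non-zero eigenvalues of a $3\times3$ intensity matrix satisfy $|\arg z|\ge5\pi/6$. Hence no chain on the three wells reproduces the slow motion exactly.
\end{ex}

\section{When separation of time scales is automatic}\label{s:small}

\subsection{Finitely many small sets}

The next theorem assumes neither wells nor a separation of time scales.

\begin{thm}\label{thm:small}
Suppose that there are probability measures $\nu_1,\dots,\nu_n$, a measurable map $i\colon S\to\{1,\dots,n\}$, and numbers $c\in(0,1]$ and $t_0>0$ such that
\begin{equation}\label{doeblin}
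P_t(x,\cdot)\ge c\,\nu_{i(x)},\qquad x\in S,\ t_0\le t\le2t_0 .
\end{equation}
Then for every $\delta\in(0,1)$ there is a reduction with at most $n$ wells such that $\|MH-I\|\le\delta$ and
\[
\|P_t-H\e^{tQ}M\|\le\delta\qquad\text{for all }\ t\ge t_0\,c^{-3}(Cn/\delta)^{4n+6}.
\]
\end{thm}

\begin{proof}
Assume that $t_0=1$. Let $\eta$ be a small universal multiple of $\delta$, and put
\[
\Lambda=20(n+1)/\eta,\qquad\tau_j=c^{-1}\Lambda^{2j},\quad j=1,\dots,n+1 .
\]
If $\nu_if=0$ for all $i$, then \eqref{doeblin} gives $\|P_1f\|\le(1-c)\|f\|$, and so
\begin{equation}\label{rigid}
\|f\|\le c^{-1}\|P_1f-f\| .
\end{equation}
By \eqref{res}, we also have
\begin{equation}\label{res2}
\|P_1U_\tau-U_\tau\|\le2/\tau,\qquad\|U_\sigma(I-U_\tau)\|\le2\tau/\sigma .
\end{equation}

\textbf{Step 1. One of the kernels $U_{\tau_j}$ is almost idempotent.} Suppose that $\|U_{\tau_j}-U_{\tau_j}^2\|>\eta$ for every $j$. Choose $f_j=U_{\tau_j}(I-U_{\tau_j})g_j$ with $\|f_j\|=1$ and $\|g_j\|\le1/\eta$. By \eqref{res2},
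\begin{equation}\label{bands}
\|U_\sigma f_j\|\le\frac2{\Lambda\eta}\quad(\sigma\ge\Lambda\tau_j),\qquad
\|U_\sigma f_j-f_j\|\le\frac4{\Lambda\eta}\quad(\sigma\le\tau_j/\Lambda).
\end{equation}
There are $n+1$ functions $f_j$ and $n$ measures $\nu_i$. So some combination $f=\sum_j\alpha_jf_j$, with $\max_j|\alpha_j|=|\alpha_k|=1$, is annihilated by all the $\nu_i$. By \eqref{rigid} and \eqref{res2},
\[
\|f\|\le\frac{4(n+1)}{c\tau_1\eta}=\frac1{5\Lambda}.
\]
Let $T=U_{\tau_k/\Lambda}-U_{\Lambda\tau_k}$. By \eqref{bands}, the norms of $Tf_k-f_k$ and of $Tf_j$ for $j\neq k$ are at most $8/(\Lambda\eta)$. Hence $2\|f\|\ge\|Tf\|\ge\frac35$, a contradiction. We fix $\tau=\tau_j$ with $\|U_\tau^2-U_\tau\|\le\eta$.

\textbf{Step 2. The reduction.} By \eqref{rigid} and \eqref{res2},
\begin{equation}\label{rigid2}
\|U_\tau g\|\le\eta\|g\|\qquad\text{whenever }\nu_iU_\tau g=0\text{ for all }i .
\end{equation}
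Applied to indicators of null sets of $\rho=n^{-1}\sum_i\nu_iU_\tau$, this gives \eqref{D} for $U_\tau$. By \eqref{resplateau} and Theorem \ref{thm:main}, there is a reduction with $\|MH-I\|\le C\eta$ and $\|P_tU_\tau-H\e^{tQ}M\|\le C\eta$ for all $t\ge0$.

If there were more than $n$ wells, we could find $g$ on $\I$ with $\|g\|=1$ and $\nu_iU_\tau Hg=0$ for all $i$. Then $\|MU_\tau Hg\|\le\eta$ by \eqref{rigid2}. This is impossible, since $\|MU_\tau H-I\|\le C\eta$.

\textbf{Step 3. Removing the resolvent.} In Section \ref{a:02} we show that \eqref{doeblin} implies
\begin{equation}\label{zerotwo}
\|P_{t+h}-P_t\|\le3/\sqrt{ct},\qquad t>0,\ 0\le h\le1 .
\end{equation}
Hence $\|P_tU_\tau-P_t\|\le3(1+\tau)/\sqrt{ct}$. This is at most $6\eta$ if $t\ge\tau^2/(c\eta^2)$, and in particular if $t\ge c^{-3}\Lambda^{4n+6}$.
\end{proof}

\subsection{Small random perturbations of arbitrary vector fields}

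Let $b$ be a Lipschitz vector field on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, normalized so that $|b|\le1$. Let $(P_t^\eps)_{t\ge0}$ be the semigroup of the diffusion generated by $\eps\Delta+b\cdot\nabla$.

\begin{cor}\label{cor:fw}
For every $\alpha>0$ there are $n\in\mathbb N$ and $\kappa,\eps_0>0$, depending only on $\alpha$ and $d$, with the following property. For every such $b$ and every $\eps<\eps_0$ there is a reduction with at most $n$ wells such that $\|MH-I\|\le\e^{-\kappa/\eps}$ and
\[
\|P_t^\eps-H\e^{tQ}M\|\le\e^{-\kappa/\eps}\qquad\text{for all }t\ge\e^{\alpha/\eps}.
\]
\end{cor}

\begin{proof}
For a continuous $f\ge0$, the function $v(t,x)=P^\eps_{\eps t}f(\eps x)$ is a non-negative solution of $\partial_tv=\Delta v+b(\eps x)\cdot\nabla v$ on $(0,\infty)\times\mathbb R^d$. The drift is bounded by $1$. So the parabolic Harnack inequality \cite{AS} provides $\theta>0$, depending only on $d$, such that
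\[
v(s,y)\le\e^\theta v(t,x)\qquad\text{if }s\ge1,\quad1\le t-s\le3,\quad|x-y|\le1 .
\]
Applying it $k$ times along a segment in space-time, we obtain
\[
P_t^\eps(x,\cdot)\ge\e^{-\theta k}P^\eps_{\eps k}(y,\cdot)\qquad\text{if }2\eps k\le t\le4\eps k,\quad|x-y|\le\eps k .
\]

Let $r=\min(\frac14,\frac\alpha{18\theta})$, and cover the torus by $n$ balls of radius $r$. For $\eps\le r$ take $k=\lceil r/\eps\rceil$. Then \eqref{doeblin} holds with $t_0=2\eps k\le1$ and $c=\e^{-\theta k}$, and $c^{-3}\le\e^{\alpha/(3\eps)}$. Apply Theorem \ref{thm:small} with $\delta=\e^{-\kappa/\eps}$, where $\kappa=\alpha/(12n+18)$. The time threshold is at most $(Cn)^{4n+6}\e^{2\alpha/(3\eps)}$, which is less than $\e^{\alpha/\eps}$ for sufficiently small $\eps$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:slow}}\label{a:log}

The kernels $T_t=P_tE+I-E$ form a semigroup, and $\|T_t-I\|\le\eps$ for $t\le1$. Define $B_t=\log T_t$ for $t\le1$ by the power series, so that $\|B_t\|\le2\eps$. The $T_t$ commute and are close to $I$, so $B_{s+t}=B_s+B_t$ whenever $s+t\le1$. A bounded additive function is linear. Thus $B_t=tB$ with $B=B_1$, and $T_t=\e^{tB}$ for all $t\ge0$. Finally, $B$ is a power series in $P_1E-E$ without constant term, which gives its remaining properties.

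\subsection{Proof of \eqref{zerotwo}}\label{a:02}

This is a quantitative case of the zero-two law of Ornstein and Sucheston \cite{OS}, proved by the usual binomial smoothing. Let $V(x,\cdot)=c\,\nu_{i(x)}$. By \eqref{doeblin}, $P_1=V+V_0$ and $P_{1+h}=V+V_1$, where $V_0$ and $V_1$ are non-negative kernels with rows of mass $1-c$. Put $k=\lfloor t/2\rfloor$. For $s=t$ and for $s=t+h$,
\[
P_s=2^{-k}\sum_{\xi\in\{0,1\}^k}(V+V_{\xi_1})\cdots(V+V_{\xi_k})\,P_{s-k-h(\xi_1+\dots+\xi_k)} .
\]
Expand the product and consider a term in which $V$ is chosen at $l$ places. The corresponding $\xi_j$ occur only in the last factor, and their sum has the binomial distribution with parameters $l$ and $\frac12$. Passing from $s=t$ to $s=t+h$ shifts this distribution by one. This changes it by twice its largest atom, hence by at most $2/\sqrt{l+1}$. Therefore, by Jensen's inequality,
\[
\|P_{t+h}-P_t\|\le\sum_{l=0}^k\binom klc^l(1-c)^{k-l}\frac2{\sqrt{l+1}}\le\frac2{\sqrt{c(k+1)}}\le\frac3{\sqrt{ct}} .
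\]

\end{document}
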